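\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{cite}
\usepackage{theorem}

\allowdisplaybreaks
\theorembodyfont{\rmfamily}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Eset}{\mathbb{E}}
\newcommand{\Kset}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

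\title{\LARGE Multi-user MIMO with Zero-Forcing Processing: The Exact Worst-Case Rate Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how much rate zero forcing (ZF) can lose in a multi-user MIMO system, in the worst case over all channels, signal-to-noise ratios and numbers of antennas and users. Suppose that some linear scheme, such as MMSE processing with any power control, gives user $k$ the SINR $\gamma_k$. Then ZF with a determinantal time-sharing schedule gives every user at least $\frac{\gamma_k}{1+\gamma_k}\ln(2+\gamma_k)$ nats with no additional average power, in the uplink as well as in the downlink. Hence, each user keeps a fraction $\ln 2$ of its rate and loses at most $0.259$ bit. Furthermore, the ZF dirty-paper scheme of Caire and Shamai, with the best user ordering and no time sharing, always achieves a fraction $c_\star=\min_{u>1}(\ln u-1+1/u)/\ln(u-\ln u)\approx0.662$ of the sum capacity, and it is within one nat per antenna of that capacity. A large-system analysis shows that none of these four constants can be improved. The fraction previously guaranteed for arbitrary channels, in both comparisons, was $1/\min(M,K)$ for $M$ antennas and $K$ users.
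\end{abstract}

\begin{IEEEkeywords}
Multi-user MIMO, zero forcing, MMSE processing, dirty-paper coding, user scheduling, determinantal point processes.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
A base station (BS) with $M$ antennas can serve several of its $K$ users on the same time-frequency resource, provided that the interference between them is controlled. The simplest way to do so is zero forcing (ZF)~\cite{Lupas89}: a subset of the users is scheduled, and their mutual interference is nulled. The network then splits into parallel scalar channels, so that rate adaptation is easy and power control reduces to water-filling.

Nulling has a price, since it discards useful signal energy. Among linear schemes, minimum mean square error (MMSE) processing strikes the best balance between interference and noise~\cite{Madhow94,Peel05}, and it can serve more than $M$ users at once. The same tradeoff appears in nonlinear precoding. Caire and Shamai~\cite{Caire03} combined successive nulling with dirty-paper coding~\cite{Costa83} into the ZF-DP scheme, which in general falls short of the sum capacity found in~\cite{Vishwanath03,Viswanath03}. It is natural to ask how large these two losses can be when the users are scheduled well.

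The existing answers concern special regimes. In~\cite{Caire03}, ZF-DP is shown to be asymptotically optimal at low signal-to-noise ratio (SNR), and at high SNR if the user channels are linearly independent. The high-SNR behavior of linear ZF is studied in~\cite{Lee07,Jiang11}. However, the SNR at which such limits become accurate depends on the channel. The large-system results in~\cite{Tse99,Verdu99,Guthy13} hold at every SNR, but they require independent and identically distributed (i.i.d.) channel coefficients. Greedy user selection is proposed in~\cite{Tu03,Dimic05} and evaluated for Rayleigh fading, and ZF with user selection is proved to be asymptotically optimal as $K\to\infty$ in~\cite{Yoo06,Bayesteh08}. The latter results rely on finding nearly orthogonal users, which a given network need not contain. For arbitrary channels and SNRs, Jindal and Goldsmith~\cite{Jindal05} proved that serving the strongest user alone achieves a fraction $1/\min(M,K)$ of the sum capacity, and both ZF schemes inherit this guarantee. To the best of our knowledge, no better fraction is known, and it has remained open whether either loss is bounded by a constant factor.

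In this paper, both worst-case losses are found exactly. Linear ZF with time sharing achieves a fraction $\ln2$ of every rate tuple of linear processing, and it is within $0.259$ bit per user of that tuple. This holds with the same average power for each uplink user, and with per-antenna power budgets in the downlink. ZF-DP achieves a fraction $c_\star\approx0.662$ of the sum capacity and is within $\min(M,K)$ nats of it. All four constants are optimal, and large i.i.d.\ Rayleigh channels with suitable loads and SNRs turn out to be the worst case.

Our schedules are determinantal, which means that a user set is drawn with probability proportional to its Gram determinant. It is known from~\cite{Mutny20,Fanuel21} that such sampling turns unregularized inverses into regularized ones on average. The identity~(\ref{eq:meanD}) below is a scalar form of this fact, and we convert it into rates through a power boost. The bound~(\ref{eq:prefix}) for a single set size is essentially the volume bound of Nikolov~\cite{Nikolov15}. We need it for all sizes along one ordering, which is made possible by a theorem of Borcea, Br\"and\'en and Liggett~\cite{BBL09}. Determinantal schedulers have been used before for coverage analysis of single-antenna networks~\cite{Blas20}.

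Section~\ref{sec:model} defines the transceivers and the scheduler. The guarantees for arbitrary channels are stated in Section~\ref{sec:main}, and their optimality in Section~\ref{sec:tight}. Section~\ref{sec:num} evaluates the bounds and Section~\ref{sec:concl} sums up. The appendices contain the proofs.

\textit{Notations}: Vectors and matrices are set in bold, $(\cdot)^H$ is the Hermitian transpose, and $\preceq$ is the positive semi-definite order. The principal submatrix of $\bL$ indexed by a set $S$ is $\bL_S$, with $\det\bL_\emptyset=1$. We write $(x)_+=\max(x,0)$. Rates are in nats per channel use unless bits are specified.

\section{System Model and Transceiver Design}\label{sec:model}
A BS with $M$ antennas serves the single-antenna users in $\Kset=\{1,\ldots,K\}$. The channel $\bh_k\in\Cset^M$ of user $k$ is fixed and known. Nothing is assumed about the channels, and $K$ may exceed $M$. The noise is white circularly symmetric Gaussian with unit variance, and the data symbols $x_k$ are taken from unit-power Gaussian codebooks.

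\subsection{Uplink MMSE and ZF Detectors}
With transmit powers $p_k\ge0$, the BS receives $\mathbf{y}=\sum_k\sqrt{p_k}\bh_kx_k+\mathbf{n}$. The largest signal-to-interference-plus-noise ratio (SINR) that a linear detector can give user $k$ is that of the MMSE detector~\cite{Madhow94}:
\begin{equation}\label{eq:sinr}
\gamma_k=p_k\bh_k^H\Big(\bI_M+\sum_{j\ne k}p_j\bh_j\bh_j^H\Big)^{-1}\bh_k .
\end{equation}
The corresponding rate is $\ln(1+\gamma_k)$.

In a \emph{ZF slot}, only a set $S\subseteq\Kset$ of users with linearly independent channels is active. If user $k\in S$ has power $q_k$, then nulling the other active users leaves the SNR $q_kg_k(S)$, where
\begin{equation}\label{eq:gain}
g_k(S)=\dist^2\big(\bh_k,\spn\{\bh_j:j\in S\setminus\{k\}\}\big).
\end{equation}
A \emph{ZF schedule} shares time between finitely many ZF slots. Its rates and powers are the time averages, with inactive users contributing zero.

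\subsection{Downlink Linear and ZF Precoders}
With the precoder $\bW=[\bw_1,\ldots,\bw_K]$, user $k$ receives $y_k=\bh_k^H\sum_j\bw_jx_j+n_k$ and has the SINR
\begin{equation}\label{eq:sinrdl}
\gamma_k^{\rm dl}=\frac{|\bh_k^H\bw_k|^2}{1+\sum_{j\ne k}|\bh_k^H\bw_j|^2}.
\end{equation}
The transmit covariance is $\bW\bW^H$, and the total power is its trace. In a downlink ZF slot with active set $S$, we have $\bw_j=\mathbf{0}$ for $j\notin S$ and $\bh_k^H\bw_j=0$ for distinct $j,k\in S$. The SNR of user $k$ is then at most $\|\bw_k\|^2g_k(S)$, with equality when $\bw_k$ is parallel to the component of $\bh_k$ orthogonal to the other active channels. Under a total power constraint, ZF therefore achieves the same rates in the uplink and the downlink.

\subsection{Downlink ZF-DP Precoder}
ZF-DP~\cite{Caire03} selects an ordered list $(k_1,\ldots,k_s)$ of $s\le M$ distinct users. The beam of each user is orthogonal to the channels of the earlier users, and the interference caused by the earlier users is removed by dirty-paper coding. The $i$th user has the gain
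\begin{equation}\label{eq:d}
d_i=\dist^2\big(\bh_{k_i},\spn\{\bh_{k_1},\ldots,\bh_{k_{i-1}}\}\big).
\end{equation}
For a total power $P>0$, the ZF-DP sum rate is
\begin{equation}\label{eq:zfdp}
R^{\rm ZFDP}=\max_{(k_1,\ldots,k_s)}\ \max_{q_i\ge0,\ \sum_iq_i\le P}\ \sum_{i=1}^s\ln(1+q_id_i).
\end{equation}
No time sharing is involved in~(\ref{eq:zfdp}). The benchmark is the sum capacity~\cite{Vishwanath03,Viswanath03}
\begin{equation}\label{eq:cap}
C=\max_{p_k\ge0,\ \sum_kp_k=P}\ln\det\Big(\bI_M+\sum_kp_k\bh_k\bh_k^H\Big).
\end{equation}

\subsection{Determinantal ZF Scheduler}
For given uplink powers, let $\bL$ be the $K\times K$ Gram matrix with entries $L_{jk}=\sqrt{p_jp_k}\,\bh_j^H\bh_k$. Algorithm~\ref{alg} converts this operating point into a ZF schedule.

\begin{algorithm}[h]
\caption{Determinantal ZF Scheduling}\label{alg}
\begin{algorithmic}[1]
\STATE Compute $\gamma_k$ from~(\ref{eq:sinr}) and set $\tau_k=\gamma_k/(1+\gamma_k)$.
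\STATE Assign to each set $S\subseteq\Kset$ the time fraction $\pi(S)=\det\bL_S/\det(\bI_K+\bL)$.
\STATE Whenever user $k$ is active, let it transmit with power $q_k=p_k/\tau_k$, and detect it by ZF.
\end{algorithmic}
\end{algorithm}

The fractions sum to one by Lemma~\ref{lem:gram} in Appendix~\ref{app:lemmas}. Sets with linearly dependent channels get no time, and users with $\gamma_k=0$ are never active. The sets need not be enumerated, because $\pi$ can be sampled in polynomial time from an eigendecomposition of $\bL$~\cite{HKPV06}.

\section{Worst-Case Analysis}\label{sec:main}
The guarantees in this section hold for all dimensions and all channels. They are expressed through the two functions
\begin{equation}\label{eq:psiF}
\psi(\gamma)=\frac{\gamma}{1+\gamma}\ln(2+\gamma),\qquad
F(u)=\begin{cases}\ln u-1+1/u,&u\ge1,\\0,&0\le u<1,\end{cases}
\end{equation}
and the two constants
\begin{equation}\label{eq:const}
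\Delta=\max_{\gamma\ge0}\big[\ln(1+\gamma)-\psi(\gamma)\big]\approx0.1792,\qquad
c_\star=\min_{u>1}\frac{F(u)}{\ln(u-\ln u)}\approx0.66185 .
\end{equation}
In bits, $\Delta$ is about $0.2586$. We first state the two published results on which the analysis depends.

\subsection{Useful Theorems}
\begin{Theorem}(From Proposition 3.5 and Theorem 4.19 in~\cite{BBL09}):\label{thm:bbl}
Let $\bL\in\Cset^{K\times K}$ be Hermitian positive semi-definite with rank $r$. For $0\le s\le r$, let $\mu_s$ be the distribution on the $s$-element subsets of $\Kset$ with $\mu_s(S)$ proportional to $\det\bL_S$. Then $\mu_s$ stochastically dominates $\mu_{s-1}$ with respect to inclusion, for $1\le s\le r$.
\end{Theorem}

By Strassen's theorem~\cite{Strassen65}, consecutive levels can be coupled so that the smaller set lies inside the larger. Composing these couplings as a Markov chain gives random sets $S_1\subset\cdots\subset S_r$ with $S_s\sim\mu_s$ for every $s$.

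\begin{Theorem}(Mar\v{c}enko--Pastur law~\cite{MP67}, see also~\cite{Tse99}):\label{thm:mp}
Let $\bH\in\Cset^{M\times K}$ have i.i.d.\ $\mathcal{CN}(0,1/M)$ entries, let $K/M\to\beta\in(0,\infty)$, and fix $p>0$. Then $\frac1M\tr(\bI_M+p\bH\bH^H)^{-1}$ converges in probability to the unique $m\in(0,1)$ with
\begin{equation}\label{eq:mp}
1-m=\frac{\beta pm}{1+pm}.
\end{equation}
\end{Theorem}

\subsection{ZF versus Optimal Linear Processing}
\begin{Theorem}\label{thm:ul}
For all channels and all uplink powers $p_1,\ldots,p_K$, Algorithm~\ref{alg} gives each user $k$ an average power of at most $p_k$ and a rate
\begin{equation}\label{eq:ul}
R_k^{\rm ZF}\ge\psi(\gamma_k)\ge\max\big\{\ln2\cdot\ln(1+\gamma_k),\ \ln(1+\gamma_k)-\Delta\big\}.
\end{equation}
\end{Theorem}
\noindent\emph{Proof:} Given in Appendix~\ref{app:ul}.\done

\begin{Theorem}\label{thm:dl}
For all channels and every linear precoder $\bW$, the rates $R_k^{\rm ZF}\ge\psi(\gamma_k^{\rm dl})$, $k\in\Kset$, are achieved simultaneously
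\begin{enumerate}
\item by a downlink ZF schedule with average total power at most $\tr(\bW\bW^H)$;
\item for every $\varepsilon>0$, by a downlink ZF schedule whose average transmit covariance $\bX$ satisfies $\bX\preceq\bW\bW^H+\varepsilon\bI_M$.
\end{enumerate}
\end{Theorem}
\noindent\emph{Proof:} Given in Appendix~\ref{app:dl}.\done

If the linear scheme itself uses time sharing, the theorems can be applied to each of its slots. Thus, for every tuple $(R_k)$ in the rate region of linear processing, the closure of the ZF region contains the tuple with entries $\max\{R_k\ln2,\,R_k-\Delta\}$. The comparison is user by user, so it covers weighted sum rates and max-min fairness alike. The second part of Theorem~\ref{thm:dl} extends it to positive per-antenna budgets, and to per-BS budgets when several BSs transmit jointly. The excess $\varepsilon$ is absorbed by a vanishing fraction of silent slots.

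\subsection{ZF-DP versus the Sum Capacity}
\begin{Theorem}\label{thm:dp}
For all channels and every $P>0$,
\begin{equation}\label{eq:dp}
R^{\rm ZFDP}\ge\max\big\{c_\star C,\ C-\min(M,K)\big\}.
\end{equation}
\end{Theorem}
\noindent\emph{Proof:} Given in Appendix~\ref{app:dp}.\done

The fraction $c_\star$ also applies to multi-antenna users. If user $k$ receives $\bH_k^H\mathbf{x}$ plus noise, the sum capacity is the maximum of $\ln\det(\bI_M+\sum_k\bH_k\mathbf{Q}_k\bH_k^H)$ over covariances of total trace $P$~\cite{Vishwanath03}. Write the optimal ones as $\mathbf{Q}_k=\sum_lp_{kl}\bu_{kl}\bu_{kl}^H$ with unit vectors $\bu_{kl}$. The outputs of the combiners $\bu_{kl}$ act as single-antenna users with channels $\bH_k\bu_{kl}$. For these users, the powers $p_{kl}$ in~(\ref{eq:cap}) give the original sum capacity, and Theorem~\ref{thm:dp} applies.

\section{Asymptotic Tightness}\label{sec:tight}
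We now show that the guarantees cannot be improved by any other way of selecting users or allocating power. The examples are realizations of large i.i.d.\ Rayleigh channels. When $K$ is proportional to $M$, there are too few user lists for any of them to be significantly better conditioned than a typical one.

\begin{Theorem}\label{thm:tight}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every $\gamma>0$, there are $M$, $K$, channels and a total power $P$ with the following properties, in both the uplink and the downlink. Linear processing gives every user an SINR of at least $\gamma-\varepsilon$. Every ZF schedule with average total power at most $P$ has a sum rate of at most $K(\psi(\gamma)+\varepsilon)$.
\item For every $\nu>1$, there are $M\le K$, channels and a total power $P$ such that
\begin{equation}
C\ge M\big(\ln(\nu-\ln\nu)-\varepsilon\big),\qquad R^{\rm ZFDP}\le M\big(F(\nu)+\varepsilon\big).
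\end{equation}
\end{enumerate}
\end{Theorem}
\noindent\emph{Proof:} Given in Appendix~\ref{app:tight}.\done

The first part shows that the curve $\psi$ is tight at every SINR. Letting $\gamma\to0$ proves that the fraction $\ln2$ is optimal, and taking the maximizer in~(\ref{eq:const}) proves that the gap $\Delta$ is optimal. Both remain optimal if only the sum rate is compared. In the second part, the minimizer in~(\ref{eq:const}) gives the ratio $c_\star$, while $\ln(\nu-\ln\nu)-F(\nu)\to1$ as $\nu\to\infty$. Together with Theorem~\ref{thm:dp}, this yields
\begin{equation}
\inf\frac{R^{\rm ZFDP}}{C}=c_\star,\qquad \sup\frac{C-R^{\rm ZFDP}}{\min(M,K)}=1,
\end{equation}
where the extrema are over all dimensions, channels and powers with $C>0$.

\section{Numerical Results}\label{sec:num}
Table~\ref{tab} evaluates the closed-form expressions for linear processing. The last column is the load $\beta=K/M$ of the worst-case channels, given by~(\ref{eq:design}). The largest relative loss occurs in overloaded systems with low SINRs. The largest absolute loss occurs at $\gamma\approx2.92$, with about two users for every three antennas.

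\begin{table}[h]
\centering
\caption{Rate per user with MMSE processing and its worst-case ZF counterpart (nats).}\label{tab}
\begin{tabular}{c|c|c|c|c|c}
$\gamma$ & $\ln(1+\gamma)$ & $\psi(\gamma)$ & ratio & gap & load $\beta$\\\hline
0.1 & 0.095 & 0.067 & 0.71 & 0.028 & 3.23\\
1 & 0.693 & 0.549 & 0.79 & 0.144 & 0.79\\
3 & 1.386 & 1.207 & 0.87 & 0.179 & 0.67\\
10 & 2.398 & 2.259 & 0.94 & 0.139 & 0.69\\
100 & 4.615 & 4.579 & 0.99 & 0.036 & 0.79
\end{tabular}
\end{table}

For ZF-DP, the ratio in~(\ref{eq:const}) is about $0.722$, $0.662$, $0.687$ and $0.793$ at $u=2$, $4.343$, $10$ and $100$. The minimum is at $u\approx4.343$, which corresponds to $P/M\approx1.87$ for channels of unit average norm.

Small systems can do much better than the worst case. Take $M=2$ and three real unit vectors at angles of $120^\circ$, with $p_k=2$. Then $\gamma_k=1$, so the MMSE rate is $0.693$. Algorithm~\ref{alg} assigns the fraction $2/16$ to each single user and $3/16$ to each pair, with power $q_k=4$. Each user gets $\frac2{16}\ln5+\frac6{16}\ln4\approx0.721$, which exceeds both the guarantee and the MMSE rate.

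\section{Conclusions}\label{sec:concl}
In this paper, the worst-case cost of nulling interference has been determined. With time sharing, linear ZF keeps exactly the fraction $\ln2$ of the rates of optimal linear processing and loses at most $0.259$ bit per user. ZF-DP keeps exactly the fraction $c_\star\approx0.662$ of the sum capacity and loses at most one nat per antenna. None of these bounds depends on the array size, the number of users, the SNR or the conditioning of the channel.

The results assume perfect channel knowledge, and the linear results use power constraints averaged over the schedule. The corresponding constant for a single linear ZF slot is not determined here. Moreover, while the linear schedule can be sampled efficiently, the proof of Theorem~\ref{thm:dp} only shows that a good ordering exists. We do not claim that greedy selection finds it.

\appendices

\section{Useful Lemmas}\label{app:lemmas}
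The first lemma collects standard facts on Gram determinants.

\begin{Lemma}(Gram identities):\label{lem:gram}
Let $\bL$ be the Gram matrix of $\mathbf{a}_1,\ldots,\mathbf{a}_K\in\Cset^M$, and let $\bA=\sum_k\mathbf{a}_k\mathbf{a}_k^H$ have the nonzero eigenvalues $\lambda_1,\ldots,\lambda_r$. Let $e_s$ be their $s$th elementary symmetric polynomial. Then
\begin{enumerate}
\item $\det\bL_{T\cup\{k\}}=\det\bL_T\cdot\dist^2(\mathbf{a}_k,\spn\{\mathbf{a}_j:j\in T\})$ for $k\notin T$;
\item $\sum_{|S|=s}\det\bL_S=e_s$, and $\sum_S\det\bL_S=\det(\bI_K+\bL)=\det(\bI_M+\bA)$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}(Uplink-downlink duality, \cite{Viswanath03}):\label{lem:dual}
Positive SINRs $\gamma_1,\ldots,\gamma_K$ are attained by a linear precoder with total power $P$ if and only if they are attained by linear uplink detectors with $\sum_kp_k=P$.
\end{Lemma}
\noindent\emph{Proof:} For unit vectors $\bu_k$, set $B_{kk}=|\bh_k^H\bu_k|^2/\gamma_k$ and $B_{kj}=-|\bh_k^H\bu_j|^2$ for $j\ne k$. The beams $\sqrt{q_k}\bu_k$ attain the SINRs if and only if $\bB\mathbf{q}=\mathbf{1}$. The detectors $\bu_k$ attain them if and only if $\bB^T\mathbf{p}=\mathbf{1}$. If either system has a positive solution, then $\bB$ is a nonsingular M-matrix, so $\bB^{-1}$ has nonnegative entries. The other system then also has a positive solution, and $\mathbf{1}^T\mathbf{p}=\mathbf{1}^T\bB^{-1}\mathbf{1}=\mathbf{1}^T\mathbf{q}$.\done

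\begin{Lemma}\label{lem:psi}
The function $\psi$ is increasing and satisfies $\psi(\gamma)\ge\ln2\cdot\ln(1+\gamma)$. The maximum defining $\Delta$ is attained at $\gamma=x_0-1$, where $x_0\approx3.9216$ is the unique root of $\ln(1+x)=2x/(1+x)$ in $(1,\infty)$.
\end{Lemma}
\noindent\emph{Proof:} Both factors of $\psi$ are nonnegative and increasing. With $y=\ln(1+\gamma)$, we have $\psi=(1-e^{-y})\ln(1+e^y)$. For $y\ge2$, this is at least $(1-e^{-2})y>y\ln2$. For $0<y\le2$, the inequalities $x\coth x\le1+x^2/3$ and $1+e^y\ge2e^{y/2}$ give
\begin{equation}
\frac{y}{1-e^{-y}}=\frac y2+\frac y2\coth\frac y2\le1+\frac y2+\frac{y^2}{12}\le1+\frac{2y}3\le1+\frac{y}{2\ln2}\le\frac{\ln(1+e^y)}{\ln2},
\end{equation}
which is the claimed bound. With $x=1+\gamma$, the derivative of $\ln(1+\gamma)-\psi(\gamma)$ is $x^{-2}[2x/(1+x)-\ln(1+x)]$. The bracket is positive at $x=1$ and decreases strictly to $-\infty$.\done

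\begin{Lemma}\label{lem:F}
The function $F$ has the following properties:
\begin{enumerate}
\item $F(u)=(\ln u)_+-(1-1/u)_+=\int_0^1(\ln ux)_+\,dx$ for $u>0$;
\item $\ln(1+qg)\le F(\nu g)+q/\nu$ for all $q,g\ge0$ and $\nu>0$;
\item $0\le F'\le1/4$;
\item $\ln F$ is concave on $(1,\infty)$.
\end{enumerate}
\end{Lemma}
\noindent\emph{Proof:} Part 1) is a direct integration. For 2), the maximum of $\ln(1+qg)-q/\nu$ over $q\ge0$ is attained at $q=(\nu-1/g)_+$ and equals $F(\nu g)$. For $u>1$, we have $F'(u)=(u-1)/u^2$ and $F''(u)=(2-u)/u^3$, which gives 3). Part 4) asks for $FF''\le(F')^2$, which is clear for $u\ge2$. For $1<u<2$, the inequality $\ln u\le(u-1/u)/2$ gives $F(u)\le(u-1)^2/(2u)$, so $FF''\le(u-1)^2/(2u^4)\le(F')^2$.\done

\begin{Lemma}\label{lem:t}
The minimum defining $c_\star$ is attained. There is a continuous function $t:[0,1]\to[0,\infty)$ with $\int_0^1t(x)x^{-1}dx=1$ and
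\begin{equation}\label{eq:t}
\int_0^1\ln\big(1+\lambda t(x)\big)\,dx\ge c_\star\ln(1+\lambda)\qquad\text{for all }\lambda\ge0.
\end{equation}
\end{Lemma}
\noindent\emph{Proof:} The ratio $F(u)/\ln(u-\ln u)$ tends to $1$ as $u\downarrow1$ and as $u\to\infty$, and it is below $1$ at $u=4$. Hence it has a minimizer $u_\star>1$. Put $\lambda_\star=u_\star-1-\ln u_\star>0$. The value and the stationarity condition at $u_\star$ read
\begin{equation}\label{eq:stat}
F(u_\star)=c_\star\ln(1+\lambda_\star),\qquad \frac1{u_\star}=\frac{c_\star}{1+\lambda_\star}.
\end{equation}
Take $t(x)=(u_\star x-1)_+/\lambda_\star$. Then $\int_0^1t(x)x^{-1}dx=(u_\star-1-\ln u_\star)/\lambda_\star=1$.

Let $\varphi(\lambda)$ be the left side of~(\ref{eq:t}) minus the right side, so that $\varphi(0)=0$. Wherever $t(x)>0$, we have $1+\lambda_\star t(x)=u_\star x$. By Lemma~\ref{lem:F} 1) and~(\ref{eq:stat}),
\begin{equation}
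\varphi(\lambda_\star)=F(u_\star)-c_\star\ln(1+\lambda_\star)=0,\qquad
\varphi'(\lambda_\star)=\int_0^1\frac{t(x)}{u_\star x}\,dx-\frac{c_\star}{1+\lambda_\star}=0.
\end{equation}
By Rolle's theorem, $\varphi'$ has another zero $\lambda_0\in(0,\lambda_\star)$. In terms of $\sigma=\lambda/(1+\lambda)$,
\begin{equation}
(1+\lambda)\varphi'(\lambda)=\int_0^1\frac{t(x)}{1+\sigma(t(x)-1)}\,dx-c_\star,
\end{equation}
which is strictly convex in $\sigma\in[0,1)$. It is therefore negative between its two zeros and positive outside them. So $\varphi$ increases from $0$ on $[0,\lambda_0]$, decreases to $0$ on $[\lambda_0,\lambda_\star]$, and increases afterwards. Thus $\varphi\ge0$.\done

\begin{Lemma}(Chernoff bound):\label{lem:chernoff}
Let $E_1,\ldots,E_M$ be independent exponential variables with mean one, let $b_i\in[0,1]$, and let $0<\eta\le1$. Then each of the two events $\pm\sum_ib_i(E_i-1)>\eta M$ has probability at most $e^{-\eta^2M/4}$.
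\end{Lemma}
\noindent\emph{Proof:} For $|a|\le1/2$, we have $\ln\Eset\{e^{ab_i(E_i-1)}\}=-\ln(1-ab_i)-ab_i\le a^2$. Apply Markov's inequality with $a=\pm\eta/2$.\done

\section{Proof of Theorem~\ref{thm:ul}}\label{app:ul}
The claim is trivial if $\gamma_k=0$, so fix a user with $\gamma_k>0$. Let $Z$ and $Z_k$ be the sums of $\det\bL_S$ over all subsets of $\Kset$ and of $\Kset\setminus\{k\}$, respectively. Lemma~\ref{lem:gram} 2) and the determinant formula for a rank-one update give
\begin{equation}
\frac{Z}{Z_k}=\frac{\det(\bI_M+\sum_jp_j\bh_j\bh_j^H)}{\det(\bI_M+\sum_{j\ne k}p_j\bh_j\bh_j^H)}=1+\gamma_k .
\end{equation}
Hence user $k$ is active for the fraction $1-Z_k/Z=\tau_k$ of the time, and its average power is $\tau_kq_k=p_k$.

Let $T$ be a random subset of $\Kset\setminus\{k\}$ with distribution $\pi_k(T)=\det\bL_T/Z_k$, and define $D(T)=p_kg_k(T\cup\{k\})$. By Lemma~\ref{lem:gram} 1),
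\begin{equation}\label{eq:bias}
\pi(T\cup\{k\})=\frac{\pi_k(T)D(T)}{1+\gamma_k}.
\end{equation}
The left side sums to $\tau_k$ over all $T$, so
\begin{equation}\label{eq:meanD}
\Eset\{D(T)\}=\gamma_k .
\end{equation}
In the slot with active set $T\cup\{k\}$, user $k$ has the SNR $D(T)/\tau_k$. Therefore,
\begin{equation}
R_k^{\rm ZF}\overset{(a)}{=}\frac{\Eset\{D\ln(1+D/\tau_k)\}}{1+\gamma_k}
\overset{(b)}{\ge}\frac{\gamma_k\ln(1+\gamma_k/\tau_k)}{1+\gamma_k}=\psi(\gamma_k),
\end{equation}
where $(a)$ uses~(\ref{eq:bias}), and $(b)$ uses~(\ref{eq:meanD}) and Jensen's inequality for the convex function $x\mapsto x\ln(1+x/\tau_k)$. The second inequality in~(\ref{eq:ul}) follows from Lemma~\ref{lem:psi} and the definition of $\Delta$.

\section{Proof of Theorem~\ref{thm:dl}}\label{app:dl}
\subsection{Total power}
Remove the users with $\gamma_k^{\rm dl}=0$ and their beams. This neither lowers another SINR nor raises the power. By Lemma~\ref{lem:dual}, there are uplink powers with sum at most $\tr(\bW\bW^H)$ whose MMSE SINRs satisfy $\gamma_k\ge\gamma_k^{\rm dl}$. Theorem~\ref{thm:ul} gives an uplink ZF schedule with rates at least $\psi(\gamma_k)\ge\psi(\gamma_k^{\rm dl})$. The downlink ZF schedule with the same sets, time fractions and powers has the same rates, which proves 1).

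\subsection{Transmit covariance}
We pass through weighted power constraints, as in~\cite{YuLan07}. Let $\mathcal{X}$ be the set of Hermitian matrices $\bX$ for which some ZF schedule achieves all the rates $\psi(\gamma_k^{\rm dl})$ with average covariance $\preceq\bX$. This set is convex by time sharing, and it is closed under adding positive semi-definite matrices.

For a positive definite $\bLam$, the substitution $\bh_k\to\bLam^{-1/2}\bh_k$, $\bw_k\to\bLam^{1/2}\bw_k$ preserves all products $\bh_k^H\bw_j$. Applying part 1) after this substitution gives some $\bX\in\mathcal{X}$ with
\begin{equation}\label{eq:weighted}
\tr(\bLam\bX)\le\tr(\bLam\bW\bW^H).
\end{equation}
Suppose that $\bW\bW^H+\varepsilon\bI_M\notin\mathcal{X}$. By separation, there is a Hermitian $\bLam_0\ne\mathbf{0}$ with
\begin{equation}\label{eq:sep}
\tr(\bLam_0\bX)\ge\tr(\bLam_0\bW\bW^H)+\varepsilon\tr\bLam_0\qquad\text{for all }\bX\in\mathcal{X}.
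\end{equation}
Since any positive semi-definite matrix can be added to $\bX$, we must have $\bLam_0\succeq\mathbf{0}$, and thus $\tr\bLam_0>0$. Applying~(\ref{eq:weighted}) with $\bLam=\bLam_0+\eta\bI_M$ gives $\bX\in\mathcal{X}$ with $\tr(\bLam_0\bX)\le\tr(\bLam_0\bW\bW^H)+\eta\tr(\bW\bW^H)$. For small $\eta>0$, this contradicts~(\ref{eq:sep}), which proves 2).

\section{Proof of Theorem~\ref{thm:dp}}\label{app:dp}
We may assume $C>0$. Let $p_1,\ldots,p_K$ attain~(\ref{eq:cap}), and use the notation of Lemma~\ref{lem:gram} with $\mathbf{a}_k=\sqrt{p_k}\bh_k$. Then $C=\sum_{j=1}^r\ln(1+\lambda_j)$ and $r\le\min(M,K)$. Define the reference gains
\begin{equation}\label{eq:delta}
\delta_i=\frac{i\,e_i}{P\,e_{i-1}},\quad1\le i\le r,\qquad\text{so that}\qquad\prod_{i=1}^s\delta_i=\frac{s!\,e_s}{P^s}.
\end{equation}
Newton's inequalities imply $i\,e_i^2\ge(i+1)e_{i-1}e_{i+1}$, so $\delta_1\ge\cdots\ge\delta_r>0$. Choose the water level $\nu$ such that the powers $q_i=(\nu-1/\delta_i)_+$ sum to $P$. By Lemma~\ref{lem:F} 1), the resulting reference rate is
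\begin{equation}\label{eq:R0}
R_0=\sum_{i=1}^r\ln(1+q_i\delta_i)=\sum_{i=1}^r(\ln\nu\delta_i)_+=\frac P\nu+\sum_{i=1}^rF(\nu\delta_i).
\end{equation}

\subsection{An ordering that achieves the reference rate}
Take the random chain $S_1\subset\cdots\subset S_r$ provided by Theorem~\ref{thm:bbl}, and list the users in the order in which they enter it. Let $\bG$ be the Gram matrix of $\bh_1,\ldots,\bh_K$, so that $\det\bL_S=\det\bG_S\prod_{k\in S}p_k$. By Lemma~\ref{lem:gram} 1), the gains~(\ref{eq:d}) of this list satisfy $d_1\cdots d_s=\det\bG_{S_s}>0$. Since $\mu_s(S)=\det\bL_S/e_s$,
\begin{equation}
\Eset\Big\{\frac1{\det\bG_{S_s}}\Big\}\le\frac1{e_s}\sum_{|S|=s}\prod_{k\in S}p_k\le\frac{P^s}{s!\,e_s}.
\end{equation}
Jensen's inequality and~(\ref{eq:delta}) now give
\begin{equation}\label{eq:prefix}
V_s:=\sum_{i=1}^s\big(\Eset\{\ln d_i\}-\ln\delta_i\big)\ge0,\qquad1\le s\le r.
\end{equation}

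Give the $i$th user of the list the fixed power $q_i$. The function $y\mapsto\ln(1+q_ie^y)$ is convex, and its slope at $y=\ln\delta_i$ is $\theta_i=(1-1/(\nu\delta_i))_+$. These slopes are nonincreasing in $i$. With $\theta_{r+1}=0$,
\begin{align}
\Eset\Big\{\sum_{i=1}^r\ln(1+q_id_i)\Big\}
&\overset{(a)}{\ge}R_0+\sum_{i=1}^r\theta_i\big(\Eset\{\ln d_i\}-\ln\delta_i\big)\nonumber\\
&\overset{(b)}{=}R_0+\sum_{s=1}^r(\theta_s-\theta_{s+1})V_s\ \overset{(c)}{\ge}\ R_0,
\end{align}
where $(a)$ is the tangent bound, $(b)$ is summation by parts, and $(c)$ follows from~(\ref{eq:prefix}). Every realization of the list uses the total power $P$, and at least one of them reaches the mean. Hence $R^{\rm ZFDP}\ge R_0$.

\subsection{Comparison with the sum capacity}
For all $b>0$ and $t\ge0$, it follows from~(\ref{eq:delta}) that
\begin{equation}\label{eq:gen}
\prod_{j=1}^r(1+t\lambda_j)=\sum_{s=0}^rt^se_s=\sum_{s=0}^r\frac{(tP/b)^s}{s!}\prod_{i=1}^s(b\delta_i)
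\le\exp\Big(\frac{tP}b+\sum_{i=1}^r(\ln b\delta_i)_+\Big).
\end{equation}
Let $t(x)\ge0$ be continuous on $[0,1]$ with $\int_0^1t(x)x^{-1}dx=1$. Take logarithms in~(\ref{eq:gen}) with $b=\nu x$ and $t=t(x)$, and integrate over $x\in(0,1)$. By Lemma~\ref{lem:F} 1) and~(\ref{eq:R0}),
\begin{equation}\label{eq:master}
\sum_{j=1}^r\int_0^1\ln\big(1+\lambda_jt(x)\big)\,dx\le\frac P\nu+\sum_{i=1}^rF(\nu\delta_i)=R_0\le R^{\rm ZFDP}.
\end{equation}
With the function from Lemma~\ref{lem:t}, the left side of~(\ref{eq:master}) is at least $c_\star C$. With $t(x)=x$, the $j$th integral equals $(1+1/\lambda_j)\ln(1+\lambda_j)-1$, so the left side is at least $C-r$. This proves~(\ref{eq:dp}).

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}
Throughout this appendix, the columns $\bh_k$ of $\bH$ are i.i.d.\ $\mathcal{CN}(\mathbf{0},\bI_M/M)$, and $K=\lceil\beta M\rceil$ for a fixed $\beta>0$. We first bound the gains of all user selections at once.

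\begin{Lemma}\label{lem:uniform}
Fix $\nu>0$ and $\eta\in(0,1)$. With probability tending to one as $M\to\infty$, every ordered list of $s\le M$ users and every set $S$ of $s\le M$ users satisfy
\begin{align}
\sum_{i=1}^sF(\nu d_i)&\le M\int_0^1F(\nu x)\,dx+\eta\nu M,\label{eq:unifdp}\\
\sum_{k\in S}F(\nu g_k(S))&\le sF\big(\nu(1-s/M)\big)+2\eta\nu M.\label{eq:unifzf}
\end{align}
\end{Lemma}
\noindent\emph{Proof:} Let $M\ge1/\eta$ and $n=\lceil\eta M\rceil$. Call position $i$ of a list \emph{large} if $d_i>1-(i-1)/M+\eta$. For a fixed list, conditionally on the earlier channels, $Md_i$ is a sum of $M-i+1$ independent unit exponentials. The $d_i$ are therefore independent, and by Lemma~\ref{lem:chernoff} each position is large with probability at most $e^{-\eta^2M/4}$. There are at most $(K+1)^M$ lists and $2^M$ sets of positions. The probability that some list has $n$ large positions is thus at most
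\begin{equation}
(2K+2)^Me^{-\eta^3M^2/4}\to0 .
\end{equation}
Also, $\max_k\|\bh_k\|^2\le2$ except with probability $Ke^{-M/4}\to0$. Assume from now on that both good events hold. Then all gains are at most $2$, and every list has fewer than $\eta M$ large positions.

By Lemma~\ref{lem:F} 3), the large positions contribute at most $\eta MF(2\nu)\le\eta\nu M/2$ to the sum in~(\ref{eq:unifdp}). The other positions contribute at most
\begin{equation}
\sum_{i=1}^MF\Big(\nu\Big(1-\frac{i-1}M\Big)\Big)+\frac{\eta\nu M}4\le M\int_0^1F(\nu x)\,dx+F(\nu)+\frac{\eta\nu M}4 .
\end{equation}
Since $F(\nu)\le\nu/4\le\eta\nu M/4$, this gives~(\ref{eq:unifdp}).

Next, suppose that $n$ users in $S$ have $g_k(S)>1-s/M+3\eta$, and order $S$ with these users last. Their positions satisfy $i-1\ge s-n\ge s-2\eta M$, and $d_i\ge g_{k_i}(S)$. All $n$ positions would then be large, which is impossible. So fewer than $\eta M$ users exceed this threshold, and they contribute at most $\eta\nu M/2$ to the sum in~(\ref{eq:unifzf}). The others contribute at most $sF(\nu(1-s/M))+3\eta\nu M/4$, which gives~(\ref{eq:unifzf}).\done

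\subsection{Linear ZF}
Given $\gamma>0$, set
\begin{equation}\label{eq:design}
z=2+\gamma,\quad\nu=z+\frac{F(z)}{F'(z)},\quad\alpha=1-\frac z\nu,\quad\beta=\frac{\alpha(1+\gamma)}\gamma,\quad p=\frac\gamma{1-\alpha},
\end{equation}
so that $\alpha\in(0,1)$. Give every user the uplink power $p$, and let $P=Kp$.

We first compute the MMSE SINRs. The solution of~(\ref{eq:mp}) is $m=1-\alpha$, for which $pm=\gamma$. Write $\gamma_k=p\bh_k^H\mathbf{T}_k\bh_k$ with $\mathbf{T}_k=(\bI_M+p\sum_{j\ne k}\bh_j\bh_j^H)^{-1}$. This matrix is independent of $\bh_k$ and has its eigenvalues in $[0,1]$. Lemma~\ref{lem:chernoff} and a union bound show that $\max_k|\bh_k^H\mathbf{T}_k\bh_k-\frac1M\tr\mathbf{T}_k|\to0$ in probability. By eigenvalue interlacing, $\tr\mathbf{T}_k$ differs from $\tr(\bI_M+p\bH\bH^H)^{-1}$ by at most one. Theorem~\ref{thm:mp} thus gives $\max_k|\gamma_k-\gamma|\to0$ in probability. By Lemma~\ref{lem:dual}, the same SINRs are attained in the downlink with total power $P$.

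We now bound the ZF rates. The function $u\mapsto(1-u/\nu)F(u)$ vanishes on $[0,1]$ and is log-concave on $(1,\nu)$ by Lemma~\ref{lem:F} 4). By the choice of $\nu$, it is stationary at $u=z$. Its maximum over $[0,\nu]$ is therefore $\alpha F(z)$. Taking $u=\nu(1-s/M)$ shows that $sF(\nu(1-s/M))\le M\alpha F(z)$ for all $s\le M$. By Lemma~\ref{lem:F} 2) and~(\ref{eq:unifzf}), every uplink or downlink ZF slot with powers $q_k$ has a sum rate of at most
\begin{equation}
\sum_{k\in S}\ln\big(1+q_kg_k(S)\big)\le M\alpha F(z)+2\eta\nu M+\frac1\nu\sum_{k\in S}q_k .
\end{equation}
After averaging over the slots, the sum rate of any ZF schedule, divided by $K$, is at most
\begin{equation}\label{eq:zfub}
\frac{\alpha F(z)+2\eta\nu}\beta+\frac p\nu
\overset{(a)}{=}\frac\gamma{1+\gamma}\Big(F(z)+1-\frac1z\Big)+\frac{2\eta\nu}\beta
=\psi(\gamma)+\frac{2\eta\nu}\beta,
\end{equation}
where $(a)$ uses $\alpha/\beta=\gamma/(1+\gamma)$ and $p/\nu=\gamma/z$. Choose $\eta$ with $2\eta\nu/\beta\le\varepsilon$. For large $M$, the SINR bound and~(\ref{eq:zfub}) hold together with positive probability, which proves 1).

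\subsection{ZF-DP}
Given $\nu>1$, set $\lambda=\nu-1-\ln\nu$ and $P=M\lambda$, and let $\beta$ be a positive integer. Since $\int_0^1(1-1/(\nu x))_+\,dx=\lambda/\nu$, Lemma~\ref{lem:F} 1) gives $\int_0^1F(\nu x)\,dx=F(\nu)-\lambda/\nu$. By Lemma~\ref{lem:F} 2) and~(\ref{eq:unifdp}), with probability tending to one,
\begin{equation}\label{eq:dpub}
R^{\rm ZFDP}\le M\int_0^1F(\nu x)\,dx+\eta\nu M+\frac P\nu=M\big(F(\nu)+\eta\nu\big).
\end{equation}

For the sum capacity, use equal powers, so that $\bA=\sum_kp_k\bh_k\bh_k^H=(\lambda/\beta)\bH\bH^H$. The matrices $\bh_k\bh_k^H-\bI_M/M$ are independent with zero mean, and their squared Frobenius norms have mean one. Hence $\Eset\{\|\bA-\lambda\bI_M\|_F^2\}=M\lambda^2/\beta$. By Markov's inequality, $\|\bA-\lambda\bI_M\|_F\le2\lambda\sqrt{M/\beta}$ with probability at least $3/4$. The function $\ln(1+x)$ is $1$-Lipschitz on $[0,\infty)$, so on this event
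\begin{equation}\label{eq:caplb}
C\ge\ln\det(\bI_M+\bA)\ge M\ln(1+\lambda)-\sqrt M\,\|\bA-\lambda\bI_M\|_F\ge M\Big(\ln(\nu-\ln\nu)-\frac{2\lambda}{\sqrt\beta}\Big).
\end{equation}
Choose $\beta$ and $\eta$ with $2\lambda/\sqrt\beta\le\varepsilon$ and $\eta\nu\le\varepsilon$. For large $M$, (\ref{eq:dpub}) and~(\ref{eq:caplb}) hold together with positive probability, which proves 2).

\end{document}
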